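\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfd{{\mathbf d}}
\def\dbZ{{\mathbb Z}}
\def\grm{{\mathfrak m}}\def\grM{{\mathfrak M}}
\def\alp{{\alpha}}\def\bet{{\beta}}\def\del{{\delta}}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Paucity for triples of diagonal equations]{A short proof of paucity for certain
triples of diagonal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"udern and Wooley determined when the diagonal solutions dominate in a family of
triples of diagonal equations in ten variables. We give a short proof of their asymptotic
formula, with a smaller error term. Apart from the known paucity theorem for pairs of
equations, which supplies the main term, the proof needs only the divisor bound, Hua's
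lemma and three Weyl differences.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$, $m$ and $n$ be natural numbers with $k\notin\{m,n\}$. This note concerns the
number $N_{k,m,n}(B)$ of solutions of the system
\begin{equation}\label{1.1}
\sum_{i=1}^5(x_i^k-y_i^k)=\sum_{i=1}^3(x_i^n-y_i^n)=\sum_{i=4}^5(x_i^m-y_i^m)=0
\end{equation}
in positive integers not exceeding $B$. One obtains $12B^5+O(B^4)$ diagonal solutions by
taking $(y_1,y_2,y_3)$ to be a permutation of $(x_1,x_2,x_3)$, and $(y_4,y_5)$ a
permutation of $(x_4,x_5)$. Br\"udern and Wooley \cite[Theorem 1.1]{BW2021} showed that,
with explicit exceptions, these account for almost all solutions. Their result is the
following theorem with $1/12$ in place of $1/9$.

\begin{theorem}\label{theorem1.1}
Let $k\notin\{m,n\}$, $\{k,n\}\ne\{1,2\}$ and $(k,m,n)\ne(3,1,1)$. Then whenever
$0<\del<1/9$, one has
\[
N_{k,m,n}(B)=12B^5+O(B^{5-\del}).
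\]
\end{theorem}

The formula fails when $\{k,n\}=\{1,2\}$ and when $(k,m,n)=(3,1,1)$, as is explained in
\cite[\S2]{BW2021}.

The proof in \cite{BW2021} sorts the triples into five classes and treats each separately.
It calls on Hooley's work on sums of two like powers \cite{Hoo1981,Hoo1996}, on a relative
of the main conjecture in Vinogradov's mean value theorem \cite{Woo2019}, and on a mean
value estimate of Br\"udern and Robert \cite{BR2015}. The triple $(3,2,1)$ requires in
addition the circle method and the asymptotic formula of \cite{BW2019} for $(3,1,1)$. We use
none of these results. There are just two cases below: a divisor estimate settles $n\ge3$,
and a single argument covers all admissible triples with $n\le2$.

As in \cite{BW2021}, the main term comes from the known paucity theorem for pairs of
equations in six variables, stated in (\ref{2.4}) below. Some result of this kind is
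unavoidable, since Theorem \ref{theorem1.1} implies one. It does not decide the problem at
hand, for it holds also for the excluded triple $(3,1,1)$.

Several ideas are borrowed. The decomposition (\ref{2.3}) and the deduction of Lemma
\ref{lemma3.2} follow \cite{BW2021}. Lemma \ref{lemma3.1} and the first bound of Lemma
\ref{lemma4.3} extend to all $m$ estimates proved there for $m\le2$, by a divisor argument
of the type found in \cite{Woo1993}. The use of Cauchy's inequality in \S5 is the
complification step of \cite[\S4]{BW2019} and \cite[\S7]{BW2021}. Lemmata \ref{lemma4.1}
and \ref{lemma4.2} are the classical ingredients of Hua's lemma (see
\cite[Chapter 2]{Vau1997}, and compare \cite[Lemma 5]{BR2015}). Our main departure is to
integrate a sum $G(\alp)$ over third differences of $k$-th powers against the generating
function of the whole system (\ref{1.1}). The set on which $G(\alp)$ is large then takes
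the place of the major arcs, and no rational approximation is needed.

We isolate the main term in \S2, and deal with $n\ge3$ in \S3. Some elementary mean value
estimates are prepared in \S4, and in \S5 these are combined to handle $n\le2$.

There is no loss in taking $B$ to be a large integer. Estimates involving $\eps$ hold for
every $\eps>0$, and the value of $\eps$ may change from one occurrence to the next.
Implied constants depend at most on $k$, $m$, $n$ and $\eps$ (or $\del$). As usual,
$e(z)=e^{2\pi iz}$.

\section{Generating functions and the main term}
From now on $(k,m,n)$ satisfies the hypotheses of Theorem \ref{theorem1.1}, and the letter
$l$ stands for either $m$ or $n$. Put
\[
f_l(\alp,\bet)=\sum_{1\le x\le B}e(\alp x^k+\bet x^l),
\]
and define $U$, $V_l$ and their Fourier coefficients by
\begin{align*}
U(\alp)&=\int_0^1|f_n(\alp,\bet)|^6\d\bet=\sum_{h\in\dbZ}u(h)e(\alp h),\\
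V_l(\alp)&=\int_0^1|f_l(\alp,\bet)|^4\d\bet=\sum_{h\in\dbZ}v_l(h)e(\alp h).
\end{align*}
By orthogonality, $u(h)$ is the number of solutions of
\begin{equation}\label{2.1}
\sum_{i=1}^3(x_i^k-y_i^k)=h,\qquad \sum_{i=1}^3(x_i^n-y_i^n)=0,
\end{equation}
and $v_l(h)$ is the number of solutions of
\begin{equation}\label{2.2}
x_1^k+x_2^k-y_1^k-y_2^k=h,\qquad x_1^l+x_2^l-y_1^l-y_2^l=0,
\end{equation}
in both cases in integers from $[1,B]$. Thus $U$ and $V_l$ are non-negative trigonometric
polynomials whose coefficients are non-negative and even in $h$, and
\begin{equation}\label{2.3}
N_{k,m,n}(B)=\int_0^1U(\alp)V_m(\alp)\d\alp=u(0)v_m(0)+E,
\end{equation}
where
\[
E=\sum_{h\ne0}u(h)v_m(h)\ge0.
\]

We quote two results. The first states that whenever $k\ne n$ and $\max\{k,n\}\ge3$, the
system (\ref{2.1}) with $h=0$ has $O(B^{8/3})$ solutions in which the $y_i$ are not a
permutation of the $x_i$, so that
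\begin{equation}\label{2.4}
u(0)=6B^3+O(B^{8/3}).
\end{equation}
This is due to Vaughan and Wooley \cite[Theorem 1.2]{VW1995} for $\{k,n\}=\{1,3\}$, to
Wooley \cite[Theorem 1]{Woo1996} for $\{k,n\}=\{2,3\}$, and to Salberger
\cite[Corollary 0.3]{Sal2007} for $\max\{k,n\}\ge4$.

The second is Hua's lemma \cite[Lemma 2.5]{Vau1997}, which asserts that
\[
\int_0^1|f_l(0,\bet)|^{2^j}\d\bet\ll B^{2^j-j+\eps}\qquad(1\le j\le l).
\]
A trivial count and the case $j=2$ give, respectively,
\begin{equation}\label{2.5}
V_l(0)\le B^3\quad(l\ge1)\qquad\text{and}\qquad V_l(0)\ll B^{2+\eps}\quad(l\ge2).
\end{equation}
The bound $|f_n|\le B$, and Schwarz's inequality with the cases $j=2,3$, likewise give
\begin{equation}\label{2.6}
U(0)\le B^2V_n(0)\le B^5\quad(n\ge1)\qquad\text{and}\qquad
U(0)\ll B^{7/2+\eps}\quad(n\ge3).
\end{equation}

To evaluate $v_l(0)$, take a solution of (\ref{2.2}) with $h=0$, and write
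$s=x_1^l+x_2^l=y_1^l+y_2^l$. Since $k\ne l$, the function $t^{k/l}+(s-t)^{k/l}$ is strictly
monotonic for $0<t\le s/2$. It has the same value at $\min\{x_1^l,x_2^l\}$ as at
$\min\{y_1^l,y_2^l\}$, so these minima coincide, and $\{x_1,x_2\}=\{y_1,y_2\}$. Hence
\begin{equation}\label{2.7}
v_l(0)=2B^2-B.
\end{equation}
It follows that $u(0)v_m(0)=12B^5+O(B^{14/3})$. By (\ref{2.3}), therefore, Theorem
\ref{theorem1.1} reduces to the estimate
\begin{equation}\label{2.8}
E\ll B^{44/9+\eps}.
\end{equation}

\section{A divisor argument, and the case $n\ge3$}
We begin with a bound for $v_l(h)$ that holds for all degrees.

\begin{lemma}\label{lemma3.1}
Uniformly for $h\ne0$, one has $v_l(h)\ll B^{1+\eps}$.
\end{lemma}

\begin{proof}
Since $v_l(h)$ is even and vanishes for $|h|>2B^k$, we may suppose that $0<h\le2B^k$. Fix
one of the $B$ possible values of $y_2$ in (\ref{2.2}), and put
\[
D=(y_2^k+h)^l-y_2^{kl},
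\]
so that $0<D\ll B^{kl}$. Write $d_i=x_i-y_1$ $(i=1,2)$. By (\ref{2.2}), both
$x_2^k-(y_2^k+h)$ and $x_2^l-y_2^l$ are multiples of $d_1$. Hence so are
$x_2^{kl}-(y_2^k+h)^l$ and $x_2^{kl}-y_2^{kl}$, and by subtraction so is $D$. By symmetry,
$D$ is also a multiple of $d_2$. The divisor bound thus leaves $O(B^\eps)$ choices for
$(d_1,d_2)$. For each of these, the relation
\[
(y_1+d_1)^l+(y_1+d_2)^l-y_1^l-y_2^l=0
\]
is a monic equation of degree $l$ for $y_1$, and $y_1$ determines $x_1$ and $x_2$.
\end{proof}

This already yields (\ref{2.8}) in the first of our two cases.

\begin{lemma}\label{lemma3.2}
When $n\ge3$, one has $E\ll B^{9/2+\eps}$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma3.1} gives $E\ll B^{1+\eps}\sum_hu(h)=B^{1+\eps}U(0)$, and we apply
(\ref{2.6}).
\end{proof}

\section{Differences and mean values}
For the rest of the paper we suppose that $n\le2$. Since $k\ne n$ and $\{k,n\}\ne\{1,2\}$,
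we then have $k\ge3$.

Write $\Delta_d\phi(x)=\phi(x+d)-\phi(x)$, and for $\bfd\in\dbZ^j$ put
$\Delta_\bfd=\Delta_{d_1}\cdots\Delta_{d_j}$. Let $I(\bfd)$ be the set of integers $x$ such
that $1\le x+\sum_{i\in J}d_i\le B$ for every subset $J$ of $\{1,\ldots,j\}$. This set lies
in $[1,B]$, and is empty unless $|d_i|<B$ for all $i$. We denote by $r_j(h)$ the number of
pairs $(\bfd,x)$ with $\bfd\in\dbZ^j$, $x\in I(\bfd)$ and $\Delta_\bfd x^k=h$.

\begin{lemma}\label{lemma4.1}
Let $1\le j\le k$. Then $r_j(0)\ll B^j$. Uniformly for $h\ne0$, moreover, one has
$r_j(h)\ll B^\eps$ when $j<k$, and $r_j(h)\ll B^{1+\eps}$ when $j=k$.
\end{lemma}

\begin{proof}
Repeated use of the binomial theorem shows that $\Delta_\bfd x^k=d_1\cdots d_j\,p(x;\bfd)$,
where $p$ is an integral polynomial of degree $k-j$ in $x$ with leading coefficient
$k!/(k-j)!$. If $h=0$, then either some $d_i$ vanishes, or $x$ is one of at most $k-j$
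roots of $p(x;\bfd)$. Each alternative accounts for $O(B^j)$ pairs. If $h\ne0$, then we may
suppose that $h\ll B^k$. Each $d_i$ divides $h$, so there are $O(B^\eps)$ choices for
$\bfd$. Given $\bfd$, there are at most $k-j$ choices for $x$ when $j<k$, and at most $B$
when $j=k$.
\end{proof}

Three differences annihilate $x^n$. Consequently the sum
\[
G(\alp)=\sum_{h\in\dbZ}r_3(h)e(\alp h)
\]
controls $f_n(\alp,\bet)$ for every $\bet$ at once.

\begin{lemma}\label{lemma4.2}
For all real $\alp$ and $\bet$, one has $G(\alp)\ge0$ and
$|f_n(\alp,\bet)|^8\le(2B)^4G(\alp)$.
\end{lemma}

\begin{proof}
With $\phi(x)=\alp x^k+\bet x^n$, put
\[
S(\bfd)=\sum_{x\in I(\bfd)}e(\Delta_\bfd\phi(x))\qquad\text{and}\qquad
T_j=\sum_{\bfd\in\dbZ^j}S(\bfd).
\]
Then $T_1=|f_n(\alp,\bet)|^2$ and $T_3=G(\alp)$. An integer $x$ lies in $I(\bfd,d)$
precisely when both $x$ and $x+d$ lie in $I(\bfd)$, and so
$T_{j+1}=\sum_{\bfd\in\dbZ^j}|S(\bfd)|^2\ge0$. Cauchy's inequality now gives
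$T_j^2\le(2B)^jT_{j+1}$, whence $T_1^4\le(2B)^2T_2^2\le(2B)^4T_3$.
\end{proof}

Next come two crude mean value estimates.

\begin{lemma}\label{lemma4.3}
For $l\in\{m,n\}$, one has
\[
\int_0^1|V_l(\alp)-v_l(0)|^2\d\alp\ll B^{3+\eps}\qquad\text{and}\qquad
\int_0^1U(\alp)V_l(\alp)\d\alp\ll B^{5+\eps}.
\]
\end{lemma}

\begin{proof}
Put $M=\max_{h\ne0}v_l(h)$. By Parseval's identity, the first integral is equal to
$\sum_{h\ne0}v_l(h)^2$, and so is at most $MV_l(0)$.

When $l\ge2$, Lemma \ref{lemma3.1} and (\ref{2.5}) give $MV_l(0)\ll B^{3+\eps}$. Also
$V_l(\alp)\le V_l(0)$, so by (\ref{2.4}) and (\ref{2.5}) the second integral is at most
$u(0)V_l(0)\ll B^{5+\eps}$.

When $l=1$, the substitution $(x_1,y_1,y_2,x_2)=(x,x+d_1,x+d_2,x+d_1+d_2)$ in (\ref{2.2})
shows that $v_1(h)=r_2(h)$. As $k\ge3$, Lemma \ref{lemma4.1} yields $M\ll B^\eps$, and
again $MV_1(0)\ll B^{3+\eps}$. By (\ref{2.4}), (\ref{2.6}) and (\ref{2.7}), the second
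integral is
\[
\sum_{h\in\dbZ}u(h)v_1(h)\le u(0)v_1(0)+MU(0)\ll B^{5+\eps}.\qedhere
\]
\end{proof}

Our last auxiliary estimate is the key to the proof. It is also the only point at which the
triple $(3,1,1)$ has to be excluded.

\begin{lemma}\label{lemma4.4}
One has
\[
\int_0^1G(\alp)U(\alp)V_m(\alp)\d\alp\ll B^{8+\eps}.
\]
\end{lemma}

\begin{proof}
Write $U(\alp)V_m(\alp)=\sum_hc(h)e(-\alp h)$, so that $c(h)\ge0$ and the integral equals
$\sum_hr_3(h)c(h)$. By Lemmata \ref{lemma4.1} and \ref{lemma4.3}, the term with $h=0$ is
$O(B^3\cdot B^{5+\eps})$. Put $R=\max_{h\ne0}r_3(h)$. By (\ref{2.6}), the other terms
contribute at most
\[
R\sum_{h\in\dbZ}c(h)=RU(0)V_m(0)\le B^2RV_n(0)V_m(0).
\]
We now apply Lemma \ref{lemma4.1} and (\ref{2.5}). If $k\ge4$, then $R\ll B^\eps$ and
$V_n(0)V_m(0)\le B^6$. If $k=3$, then $R\ll B^{1+\eps}$, but $(m,n)\ne(1,1)$, so that
$V_n(0)V_m(0)\ll B^{5+\eps}$. In either case the contribution is $O(B^{8+\eps})$.
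\end{proof}

\section{Complification when $n\le2$}
It remains to assemble these estimates. Since $E\ge0$, a one-sided inequality suffices.

\begin{lemma}\label{lemma5.1}
When $n\le2$, one has $E\ll B^{44/9+\eps}$.
\end{lemma}

\begin{proof}
Let $\grM$ be the set of $\alp\in[0,1)$ with $G(\alp)>B^{28/9}$, and put
$\grm=[0,1)\setminus\grM$. We suppress the argument $\alp$. By (\ref{2.3}) and the
non-negativity of $U$ and $v_m(0)$,
\begin{equation}\label{5.1}
E=\int_0^1U\cdot(V_m-v_m(0))\d\alp\le\int_\grM UV_m\d\alp+\int_\grm U\,|V_m-v_m(0)|\d\alp.
\end{equation}
Since $GUV_m\ge0$ everywhere, Lemma \ref{lemma4.4} shows that
\[
\int_\grM UV_m\d\alp\le B^{-28/9}\int_0^1GUV_m\d\alp\ll B^{44/9+\eps}.
\]

When $\alp\in\grm$, Lemma \ref{lemma4.2} gives $|f_n(\alp,\bet)|^2\le2B^{16/9}$ for every
$\bet$, and therefore $U(\alp)\le2B^{16/9}V_n(\alp)$. By Schwarz's inequality and the two
bounds of Lemma \ref{lemma4.3}, we deduce that
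\begin{align*}
\Bigl(\int_\grm U\,|V_m-v_m(0)|\d\alp\Bigr)^2
&\le2B^{16/9}\int_0^1UV_n\d\alp\int_0^1|V_m-v_m(0)|^2\d\alp\\
&\ll B^{16/9}\cdot B^{5+\eps}\cdot B^{3+\eps}=B^{88/9+2\eps}.
\end{align*}
Thus both integrals on the right hand side of (\ref{5.1}) are $O(B^{44/9+\eps})$.
\end{proof}

Lemmata \ref{lemma3.2} and \ref{lemma5.1} establish (\ref{2.8}) for every admissible
triple. Since $44/9=5-1/9$, Theorem \ref{theorem1.1} follows.

\end{document}
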